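\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\pal}{pal}
\DeclareMathOperator{\fac}{fac}

\title{Sharp bounds for the palindrome complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\fac(k)$ and $\pal(k)$ count the factors and the palindromic factors of length $k$ of a sequence that is not ultimately periodic. Allouche, Baake, Cassaigne, and Damanik proved that $\pal(k)<\frac{16}{k}\fac(k+\lfloor k/4\rfloor)$, and left open whether $\sqrt k\,\pal(k)/\fac(k)$ is universally bounded. We replace $16$ by $4$, and we settle the question by proving that $(2\sqrt k-14)\pal(k)\le\fac(k)$. More generally, $\pal(k)\le(1+o(1))\fac(k+m)/(m+2\sqrt k)$, uniformly for $0\le m\le k/4$. A single binary sequence shows that all three bounds are asymptotically optimal.
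\end{abstract}

\section{Introduction}

What proportion of the factors of an infinite sequence can be palindromes? The number $\pal(k)$ of palindromic factors of length $k$ plays a role in the spectral theory of Schr\"odinger operators \cite{HKS}, and it characterizes Sturmian sequences \cite{DP}. For an arbitrary sequence that is not ultimately periodic, Allouche, Baake, Cassaigne, and Damanik \cite{ABCD} bounded it by means of the number $\fac(k+\lfloor k/4\rfloor)$ of factors of a larger length. The comparison at the same length remained open much longer: that $\pal(k)/\fac(k)$ tends to $0$ was proved in 2026 by Shallit \cite{Sha}. After recalling these results, we determine the asymptotically best bound for $\pal(k)/\fac(k+m)$ in the whole range $0\le m\le k/4$. We prove that {\em $(m+1)\pal(k)\le\fac(k+m)$ whenever $m<k/4$}, so that {\em the optimal constant in the theorem of \cite{ABCD} is $4$}. We then prove that {\em $\sqrt k\,\pal(k)/\fac(k)$ is universally bounded, the largest possible value of its upper limit being $1/2$}, which answers a question raised in \cite{ABCD}. These are the two ends of one statement: {\em the least possible value of $\fac(k+m)/\pal(k)$ is at least $(1-o(1))(m+2\sqrt k)$, and this cannot be improved}.

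\section{Definitions and notations}

\subsection{Generalities}

Throughout, $u=u_0u_1u_2\ldots$ is a sequence on a finite alphabet. We write $\widetilde w$ for the mirror image of a word $w$, so that $w$ is a {\em palindrome} when $w=\widetilde w$. The sequence $u$ has $\fac_u(k)$ distinct factors of length $k$, and $\pal_u(k)$ of them are palindromes. It is {\em recurrent} if all its factors have infinitely many occurrences.

An occurrence of a factor is described by the interval $[i,j)=\{i,\ldots,j-1\}$ that it occupies, and we apply to the interval the adjectives that apply to the factor. Its {\em center} is $(i+j-1)/2$. A {\em central factor} of $w$ is obtained by deleting equally many letters at both ends of $w$. It is {\em proper} if some letter is deleted.

A factor $v$ of $u$ is {\em right special} if $va$ is a factor of $u$ for at least two letters $a$. By the theorem of Morse and Hedlund \cite{MH}, a sequence that is not ultimately periodic has right special factors of every length. Hence its complexity is strictly increasing, and $\fac_u(k)\ge k+1$.

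\subsection{Periodicity}

A word or a sequence has {\em period} $T\ge1$ if any two of its letters at distance $T$ are equal. We need the theorem of Fine and Wilf \cite{FW} and some standard facts.

\begin{theorem}[Fine-Wilf]\label{fw}
Two two-sided sequences with periods $T$ and $T'$ that agree on $T+T'-\gcd(T,T')$ consecutive positions are equal.
\end{theorem}

\begin{lemma}\label{basic}
\mbox{}
\begin{itemize}
\item[(i)] If two intervals of a word have period $T$ and share at least $T$ positions, their union has period $T$.
\item[(ii)] If palindromes of length $\ell$ begin at positions $i$ and $i+h$, with $0<h\le\ell$, their union has period $2h$.
\item[(iii)] If a palindrome $w$ has a palindromic suffix of length $|w|-T$, with $T\ge1$, then $w$ has period $T$.
\item[(iv)] If a two-sided sequence of period $2\tau$ contains a palindrome of length at least $2\tau$ with center $c$, it is symmetric about every point of $c+\tau\mathbb Z$.
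\end{itemize}
\end{lemma}

\begin{proof}
(i) Two positions of the union at distance $T$ lie together in one of the intervals. (ii) For $x\in[i,i+\ell-h)$, reflecting $x$ in the first palindrome and then in the second gives $x+2h$. (iii) The suffix is also a prefix. (iv) The sequence and its reflection about $c$ have period $2\tau$ and agree on $2\tau$ consecutive positions, so they are equal. Now compose this reflection with the translations by multiples of $2\tau$.
\end{proof}

\section{Survey of known results}

Our starting point is \cite[Theorem 12]{ABCD}.

\begin{theorem}[Allouche-Baake-Cassaigne-Damanik]\label{abcd}
If $u$ is not ultimately periodic, then $\pal_u(k)<\frac{16}{k}\fac_u(k+\lfloor k/4\rfloor)$ for all $k\ge1$.
\end{theorem}

Their proof gives the constant $8$ for recurrent sequences. In \cite[Remark 9]{ABCD} they sketch a sequence for which $\sqrt k\,\pal(k)/\fac(k)$ is close to $1/4$ infinitely often, and they suggest that this quantity might be universally bounded.

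Under a symmetry assumption there is a bound of a different kind \cite{BMP}. Its equality case is studied in the recent paper \cite{KK}.

\begin{theorem}[Bal\'a\v zi-Mas\'akov\'a-Pelantov\'a]
If $u$ is uniformly recurrent and its set of factors is closed under mirror image, then
$\pal_u(k)+\pal_u(k+1)\le\fac_u(k+1)-\fac_u(k)+2$.
\end{theorem}

For general sequences, the strongest comparison of $\pal(k)$ with $\fac(k)$ known to us is that of \cite{Sha}.

\begin{theorem}[Shallit]\label{sha}
If $u$ is not ultimately periodic, then
$$\lim_{k\to\infty}\frac{\pal_u(k)\log(\pal_u(k)+1)}{\fac_u(k)}=0.$$
\end{theorem}

\begin{remark}
Shallit also shows that this numerator is essentially optimal among functions of $\pal_u(k)$ alone, which answers negatively a question of Choffrut recorded in \cite{ABCD}. In terms of $k$, Theorem~\ref{sha} gives $\pal_u(k)/\fac_u(k)=o(1/\log k)$ (distinguish whether or not $\pal_u(k)\le\sqrt k$). Theorem~\ref{root} below replaces this rate by the optimal one, $(1+o(1))/(2\sqrt k)$. It implies the conclusion of Theorem~\ref{sha} when $\log(\pal_u(k)+1)=o(\sqrt k)$, but not for sequences with more palindromes than that.
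\end{remark}

\section{Counting the factors around a palindrome}\label{count}

As in \cite{ABCD}, we slide a window along an occurrence of each palindrome, and we use the fact that coincidences between windows force periodicity. As in \cite{Sha}, we also use windows that cut off an end of the palindrome and still determine it. The additional idea is to compensate for every window lost to periodicity. A periodic stretch has to end, and the windows that leave it, or enter it, contain no long palindrome and are therefore still available.

\subsection{Windows, cores, and types}

In this subsection we fix integers $D\ge0$ and $\ell>4D$, and we put
$$n=\ell+D,\qquad \ell^-=\lfloor\ell/2\rfloor,\qquad \ell^+=\lceil\ell/2\rceil,\qquad A=\ell^-+D=n-\ell^+.$$
The inequalities $\ell^-\ge2D$ and $\ell^+\ge2D+1$ will be used constantly.

\begin{definition}
\mbox{}
\begin{itemize}
\item A {\em window} is a word of length $n$, with positions $0,\ldots,n-1$. A {\em core} is a palindrome of length $\ell$.
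\item A {\em type} is a periodic two-sided sequence $C$, considered up to translation, that contains a core and whose least even period $2\tau$ satisfies $\tau\le D$. We call $\tau$ the {\em step} of $C$.
\item A word {\em has type} $C$ if it is a factor of $C$ of length at least $2D+2\tau$.
\end{itemize}
\end{definition}

\begin{lemma}\label{types}
\mbox{}
\begin{itemize}
\item[(i)] Two types of steps $\tau,\tau'$ with a common factor of length $2\tau+2\tau'-2$ are equal. In particular a word has at most one type.
\item[(ii)] If two cores occur in a word at distance $h$, with $1\le h\le D$, their union has a type, whose step divides $h$.
\item[(iii)] In a type of step $\tau$, the positions of the cores form one residue class modulo $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from Theorem~\ref{fw}. In (ii) the union has period $2h$ by Lemma~\ref{basic}(ii). Its periodic extension is a type whose step divides $h$, and the length condition holds since $\ell>4D$. In (iii), Lemma~\ref{basic}(iv) gives cores along a residue class. Any other core would be at distance less than $\tau$ from one of them, contradicting (i) and (ii).
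\end{proof}

Thus, if a window contains several cores, they all have a type, and it is the same for all.

\begin{lemma}\label{middle}
Let $1\le\tau\le D$. Let $\rho$ be a maximal interval of period $2\tau$ in a window $W$, and suppose that $\rho$ contains
$$M_\tau:=[\ell^+-\tau,\,A+\tau).$$
Then every core in $W$ either lies inside $\rho$ or has $\rho$ as a proper central factor. In the second case $|\rho|<\ell$, and $\rho$ touches neither end of $W$.
\end{lemma}

\begin{proof}
Let $q$ be a core in $W$. Then $q\supseteq[D,\ell)\supseteq M_\tau$. Moreover $M_\tau$ has at least $2\tau$ positions, and it contains all positions at distance less than $\tau$ from the center of $q$. Let $K=\rho\cap q$, and let $K'$ be its reflection about that center. Both have period $2\tau$.

Take two positions of $K\cup K'$ at distance $2\tau$ that are neither both in $K$ nor both in $K'$. They lie on opposite sides of $K\cap K'$, so each is at distance at least $\tau$, hence exactly $\tau$, from the center of $q$. They therefore carry the same letter. So $K\cup K'$ has period $2\tau$, and it is contained in $\rho$ by Lemma~\ref{basic}(i). This forces $K=K'$. Either $K=q$, or $K$ reaches neither end of $q$ and then $K=\rho$.
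\end{proof}

\begin{definition}
Let $C$ be a type of step $\tau$, and let $W$ be a window {\em containing no core}.
\begin{itemize}
\item $W$ is an {\em exit} of $C$ if its prefix of length $A+\tau$ is a factor of $C$. Its {\em depth} is then the length of its longest prefix of period $2\tau$.
\item $W$ is an {\em entry} of $C$ if its suffix of length $A+2\tau-1$ is a factor of $C$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exits}
\mbox{}
\begin{itemize}
\item[(i)] Let $1\le\tau\le D$. If the longest prefix of period $2\tau$ of a window has length $a\ge A+\tau$, all cores of the window lie in this prefix. In particular there is none if $a<\ell$. The same holds for suffixes.
\item[(ii)] No window is an exit of two types, an entry of two types, or both an exit and an entry.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is a special case of Lemma~\ref{middle}. For (ii), two types of steps $\tau\le\tau'$ with a common exit or a common entry share a factor of length $A+\tau\ge3D+\tau\ge2\tau+2\tau'$, so they are equal.

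Suppose that $W$ is an entry of $C$ and an exit of $C'$, with arbitrary steps $\tau$ and $\tau'$. The corresponding suffix and prefix overlap in
$$(A+2\tau-1)+(A+\tau')-n\ \ge\ D+\tau'+2\tau-2\ \ge\ 2\tau+2\tau'-2$$
positions. Hence $C=C'$, and the overlap is at least $2\tau$. By Lemma~\ref{basic}(i), $W$ is a factor of $C$. Since $\tau\le D$, it contains a core by Lemma~\ref{types}(iii), a contradiction.
\end{proof}

\subsection{The main count}

\begin{theorem}\label{main}
Let $u$ be a sequence that is not ultimately periodic. Let $k,m,s$ be nonnegative integers with
$$k>4m+14s\qquad\text{and}\qquad k\ge3m+s^2+9s+2.$$
Then
$$\pal_u(k)\le\frac{\fac_u(k+m)}{m+2s+1}+1.$$
If $u$ is recurrent, the final term $+1$ can be omitted.
\end{theorem}

\begin{proof}
Take $\ell=k-2s$ and $D=m+2s$. Then $n=k+m$, and the hypotheses read
\begin{equation}\label{hyp}
\ell>4D+4s,\qquad \ell\ge3D+s^2+s+2.
\end{equation}
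Extend $u$ to a two-sided sequence $u^*$ by writing a new letter $\omega$ at all negative positions. In Steps 1 and 2 we find $(D+1)\pal_u(k)$ distinct windows in $u^*$. In Step 3 we deal with those that contain $\omega$.

Let $C$ be a type of step $\tau$. Each occurrence in $u$ of a word of type $C$ lies in a unique maximal interval of $u^*$ of period $2\tau$, which we call a {\em run} of type $C$. A run does not contain $\omega$, and it is finite because $u$ is not ultimately periodic.

Let $p$ be a palindromic factor of $u$ of length $k$. {\em The core of $p$} is its central factor of length $\ell$. There are three possibilities.
\begin{itemize}
\item The core of $p$ has no type. We call $p$ {\em plain}.
\item The whole of $p$ has a type $C$. We call $p$ {\em pure}. It is then determined by its core, and by Lemma~\ref{types}(iii) there are at most two pure palindromes of each type. (When there are two, they are twins in the sense of \cite{ABCD}.)
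\item The core of $p$ has a type $C$, of step $\tau$, but $p$ does not have period $2\tau$. We call $p$ {\em mixed} of type $C$. We write $p=\widetilde y\,r\,y$, where $r$ is the longest central factor of period $2\tau$, and we put $j(p)=|y|$. Thus $1\le j(p)\le s$. By symmetry and Lemma~\ref{basic}(i), the period $2\tau$ extends to neither of the letters adjacent to $r$. Hence $r$ is a run in every occurrence of $p$.
\end{itemize}

\medskip
\noindent{\it Step 1: windows containing a core.}
Since $D\ge2s$, a window containing the core of an occurrence of $p$ extends at least $s$ letters beyond that core on one side. So {\em the window and the position of that core in it determine $p$}.

For plain $p$, fix an occurrence and take the $D+1$ windows containing its core. By Lemma~\ref{types}(ii) each contains only one core. Hence the windows obtained from all plain palindromes are distinct.

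For mixed $p=\widetilde y\,r\,y$, fix an occurrence and take the windows containing $r$ and its two adjacent letters. Their number is
$$m+2j(p)-1=(D+1)-2\bigl(s+1-j(p)\bigr).$$
Two intervals of length at least $\ell$ in a window share at least $\ell-D\ge2\tau$ positions. So $r$ is the only maximal interval of period $2\tau$ and length at least $\ell$ in such a window. The window thus determines the position of $r$, then that of the core of $p$, then $p$. Hence the windows obtained from all mixed palindromes are distinct.

For each type $C$ having a pure palindrome, fix a run $R_C$ containing one, and let $q$ be the first core in $R_C$. Take the $D+1$ windows containing this occurrence of $q$. It is the first core in each of them, since an earlier one would lie in $R_C$ by Lemma~\ref{types}(ii). If $C$ has two pure palindromes, one of them has a core $q'\ne q$. Fix an occurrence of that palindrome, and take also the $\tau$ windows in which its core begins at position $0,\ldots,\tau-1$. By Lemma~\ref{types}(ii) again, it is their first core. All these windows are told apart by their first core and its position. In each of them, the maximal interval of period $2\tau$ containing the cores comes from a run of length at least $k$. So it touches an end of the window or has length at least $k$, and these windows differ from those of the mixed palindromes.

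Windows belonging to different types, or to a type and a plain palindrome, are distinguished by their cores. Compared with $D+1$ windows per palindrome, we are therefore short of
\begin{itemize}
\item $2(s+1-j(p))$ windows for each mixed palindrome $p$;
\item $D+1-\tau$ windows for each type of step $\tau$ with two pure palindromes.
\end{itemize}

\medskip
\noindent{\it Step 2: exits and entries.}
We make up the shortage of each type $C$ with exits and entries of $C$. These contain no core, so they have not been used. By Lemma~\ref{exits}(ii) different types do not compete for them.

Let $R$ be a run of type $C$ of length at least $\ell$. By Lemma~\ref{exits}(i), for $A+\tau\le a<\ell$ the window beginning with the last $a$ letters of $R$ is an exit of depth $a$. Likewise, for $A+2\tau-1\le a<\ell$ the window ending with the first $a$ letters of $R$ is an entry. Thus $R$ gives $E$ distinct exits and at least $E'$ distinct entries, where
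$$E=\ell^+-D-\tau,\qquad E'=\ell^+-D-2\tau+1.$$
Note that $E\ge D+1-\tau$. If $C$ has two pure palindromes and no mixed one, we take $D+1-\tau$ of the exits given by $R_C$, and the shortage is made up.

Now suppose that $C$ has mixed palindromes. The {\em ending} of $p=\widetilde y\,r\,y$ is the word formed by the last $2\tau$ letters of $r$ followed by $y$. Among the endings of the mixed palindromes of type $C$, call {\em maximal} those that are not a proper prefix of another, and let $L\ge1$ be their number. Attach each mixed palindrome to one maximal ending of which its own ending is a prefix.

Let $p=\widetilde y\,r\,y$ and $p'=\widetilde{y'}\,r'\,y'$ be attached to the same maximal ending, with $j(p)\le j(p')$. The words $r$ and $r'$ have period $2\tau$ and the same last $2\tau$ letters, so $r'$ is a suffix of $r$. If $j(p)=j(p')$, then $r=r'$ and $y=y'$, so $p=p'$. In general the central cores of $r$ and of its suffix $r'$ are at distance $j(p')-j(p)$, which is a multiple of $\tau$ by Lemma~\ref{types}(iii). Hence the palindromes attached to one maximal ending have total shortage at most
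$$\delta(\tau):=2\sum_{i\ge0}\max(s-i\tau,0).$$
The shortage of $C$ is consequently at most $L\,(D+1-\tau+\delta(\tau))$.

For each maximal ending, choose an occurrence of a palindrome with exactly this ending, and take the exits and entries given by its run. The exit of depth $a$ shows the whole ending, starting at position $a-2\tau$, because $a+s\le n$. No maximal ending is a prefix of another, so we get $LE$ distinct exits. The entries show the mirror images of the endings, and in the same way we get at least $LE'$ distinct entries. These suffice, by \eqref{hyp}:
\begin{itemize}
\item If $\tau>s$, then
$$E-(D+1-\tau)=\ell^+-2D-1\ge2s=\delta(\tau).$$
\item If $\tau\le s$, the sum defining $\delta(\tau)$ omits from $s+(s-1)+\cdots+1$ at least the $\tau-1$ positive terms $s-1,\ldots,s-\tau+1$. Hence
$$E+E'-(D+1-\tau)\ge\ell-3D-2\tau\ge s(s+1)-2(\tau-1)\ge\delta(\tau).$$
\end{itemize}
We have found $(D+1)\pal_u(k)$ distinct windows in $u^*$.

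\medskip
\noindent{\it Step 3: the beginning of the sequence.}
If $u$ is recurrent, then, runs being finite, we can choose all the occurrences and runs above so that they begin after position $n$. No window then contains $\omega$, and $(D+1)\pal_u(k)\le\fac_u(n)$.

In general we must prove that $(D+1)(\pal_u(k)-1)\le\fac_u(n)$. The exits chosen above begin inside runs, so they avoid $\omega$. Call a run of step $\tau$ and length at least $\ell$ {\em early} if it begins at a position $\le\ell^+-2\tau$. The entries given by a run that is not early avoid $\omega$. There is at most one early run. Indeed two of them, of steps $\tau\le\tau'$, would both contain $[\ell^+-2\tau,\ell)$, whose length is at least $2\tau+2\tau'$, and they would coincide by Lemmas~\ref{types}(i) and~\ref{basic}(i).

Suppose that no occurrence of a mixed palindrome has an early run as its middle part $r$. Then only windows from Step 1 can contain $\omega$. Each of them contains a core lying in $u$, so it begins at a position $\ge-D$. At most $D$ windows are lost, and we are done.

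Suppose instead that the early run is the middle part $r$ of an occurrence of a mixed palindrome $p_0$. Carry out Steps 1 and 2 with $p_0$ left out. The entries now avoid $\omega$. The trace of $r$ on the window $[0,n)$ of $u$ contains $M_\tau$, and it has length at least $\ell$ or touches the right end. By Lemma~\ref{middle}, every core of $u$ that begins at a position $\le D$ lies in $r$. None of the occurrences of cores used in Step 1 lies in $r$: each has no type, or lies in a run of length at least $k$, or lies in the run of another mixed palindrome. So all our windows avoid $\omega$, and there are at least $(D+1)(\pal_u(k)-1)$ of them.
\end{proof}

\begin{remark}\label{second}
\mbox{}
\begin{itemize}
\item If $k\ge1$ and $0\le m\le k/4-4\sqrt k$, we may take $s=\lceil\sqrt{k-3m}-11/2\rceil$. Indeed $s\ge0$, $k-3m>(s+9/2)^2$, and $k-4m\ge16\sqrt k>14s$. With this choice
\begin{equation}\label{choice}
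m+2\sqrt{k-3m}-10\ \le\ m+2s+1\ \le\ m+2\sqrt k.
\end{equation}

\item Let $k$ be odd, $J\ge1$, and $m+4J\le k$. Let $r_j$ be the word $0101\ldots0$ of length $k-2j$. Let $z$ be an infinite concatenation of the blocks $2r_j$, for $j\in\{-1,1,2,\ldots,J\}$, in which every finite concatenation of these blocks occurs. It is recurrent and not ultimately periodic. We claim that
\begin{equation}\label{ternary}
\pal_z(k)\ge J+3,\qquad \fac_z(k+m)\le k+4+mJ+J^2.
\end{equation}
There are two palindromes of length $k$ inside $r_{-1}$, one centered on the letter $2$, and one centered on $r_j$ for each $j=1,\ldots,J$. A factor of length $k+m$ contains at most two letters $2$, and if it contains any it is determined by their positions. The factors containing some $2r_j2$ with $j\ge1$ number at most $\sum_{j=1}^J(m+2j-1)=mJ+J^2$. The others contain no $2$, exactly one $2$, or the word $2r_{-1}2$. They number at most $0+(k-m+6)+(m-3)$ if $m\ge3$, and at most $2+(k+m)+0$ if $m\le2$. This proves \eqref{ternary}.

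\item Let $k$ be odd and $0\le m\le k/4-4\sqrt k$. With $J=\lfloor\sqrt{k-3m}\rfloor$, \eqref{ternary} gives $\fac_z(k+m)/\pal_z(k)\le m+2\sqrt{k-3m}$. So {\em the infimum of $\fac_u(k+m)/\pal_u(k)$ over the recurrent sequences that are not ultimately periodic lies between $m+2\sqrt{k-3m}-10$ and $m+2\sqrt{k-3m}$}.
\end{itemize}
\end{remark}

\section{The optimal constant in Theorem~\ref{abcd}}

When $s=0$, the term $+1$ in Theorem~\ref{main} can be removed without assuming recurrence. This matters because $\pal_u(k)$ may be bounded.

\begin{theorem}\label{four}
Let $u$ be a sequence that is not ultimately periodic. For all integers $k\ge1$ and $0\le m<k/4$,
$$(m+1)\pal_u(k)\le\fac_u(k+m).$$
In particular, for all $k\ge1$,
$$\pal_u(k)<\frac4k\,\fac_u\Bigl(k+\Bigl\lfloor\frac k4\Bigr\rfloor\Bigr).$$
\end{theorem}

\begin{proof}
The second inequality follows from the first with $m=\lceil k/4\rceil-1$. It is strict because either $m+1>k/4$, or $m<\lfloor k/4\rfloor$ and $\fac_u$ is strictly increasing.

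The first inequality is trivial for $m=0$. Let $m\ge1$, and use the previous construction with $s=0$, $\ell=k$, $D=m$. There are no mixed palindromes. Steps 1 and 2 give a set $U$ of $(D+1)\pal_u(k)$ windows of $u^*$, at most $D$ of which contain $\omega$. So {\em it is enough to find $D$ windows that occur in $u$ and are not in $U$}. We shall find them near a long right special factor.

By construction, a window of $U$ that contains a core is determined by its first core and the position of that core. A window of $U$ without a core is an exit, of depth less than $\ell$, given by one of the runs $R_C$. It is determined by $C$ and its depth. This yields:
\begin{itemize}
\item[$(*)$] If two distinct windows of $U$ have a common prefix of length at least $\ell$, then this prefix contains no core, and both windows contain one.
\end{itemize}
Indeed, a core in the common prefix would give the two windows the same first core at the same position. If one of them were an exit, the other would be an exit of the same type and depth by Lemma~\ref{exits}(i).

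Let $v$ be a right special factor of $u$ of length $2n$. For $1\le e\le D$, let $v_e$ be its suffix of length $n-e$. We say that $U$ {\em branches at} $e$ if two windows of $U$ have $v_e$ as their longest common prefix.

\medskip
\noindent{\it Case 1: $U$ branches at no $e$.}
For a nonempty set $X$ of windows, let $d_X(w)$ be the number of letters $a$ such that $wa$ is a prefix of an element of $X$. The usual count of right extensions (compare \cite{Cas}) gives
$$\#X=1+\sum_{|w|<n}\max(d_X(w)-1,0).$$
Apply this to the set $F$ of all windows occurring in $u$, and to $F\cap U$. Each term for $F$ is at least the corresponding term for $F\cap U$, and it is strictly larger for $w=v_1,\ldots,v_D$. Hence $\#(F\setminus U)\ge D$. This also holds if $F\cap U$ is empty, since $\#F>n$.

\medskip
\noindent{\it Case 2: $U$ branches somewhere.}
Let $e^*$ be the least $e$ at which $U$ branches, and let $Z,Z'\in U$ have longest common prefix $v_{e^*}$. They do not begin with $\omega$, so they occur in $u$. We use coordinates in which $v$ ends at position $-1$, so that $Z$ and $Z'$ occupy $[e^*-n,e^*)$ and differ at position $0$.

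By $(*)$, their first cores are $[t-\ell,t)$ and $[t'-\ell,t')$ with $1\le t,t'\le e^*$. By reflection in these cores, the letters of $Z$ and $Z'$ at position $0$ equal the letters of $v$ at positions $2t-\ell-1$ and $2t'-\ell-1$. These two letters of $v$ are therefore different. In particular $t\ne t'$, say $t'=t+h$ with $h\ge1$.

The suffixes $\pi:=[2t-\ell,0)$ and $[2t'-\ell,0)$ of $v$ are palindromes, so $\pi$ has period $2h$ by Lemma~\ref{basic}(iii). Since $t+h\le D$, we have $|\pi|>2D+2h$. The periodic extension of $\pi$ contains a core by Lemma~\ref{basic}(iv). Hence $\pi$ has a type $C$, whose step $\tau$ divides $h$, and
$$t+\tau\le e^*\le D.$$
The two different letters found above are at distance $2h$, so {\em the period $2\tau$ does not extend to the letter on the left of $\pi$}. In $Z$, by symmetry, it does not extend to the letter on the right either.

Put $e_0=2t+2\tau-D-2$, and let $\min(1,e_0)\le e\le2D+1-\tau$. We define {\em $e$-windows}, which we place on $[e-n,e)$. For $e\le D$, they are the windows occurring in $u$ that agree with $v$ at negative positions. For $e>D$, the only $e$-window is the factor $[e-n,e)$ of $u$, read at a fixed occurrence of $Z$. We need three facts.

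\begin{itemize}
\item[(a)] {\em An $e$-window determines $e$.}

Positions $[A-\tau,A+\tau)$ of an $e$-window $W$ have coordinates $[e-\ell^+-\tau,\,e-\ell^++\tau)$. They lie in $\pi$, because $2t+\tau-\ell^-\le\min(1,e_0)$ and $2D+1-\tau\le\ell^+-\tau$. Let $\rho(W)$ be the maximal interval of period $2\tau$ in $W$ that contains them. If $e<D+2t$, then $\rho(W)$ begins where $\pi$ does, at position $D+2t-e>0$ of $W$. If $e\ge D+2t$, then $\rho(W)$ is the prefix of $W$ of length $n-e$.

\item[(b)] {\em If $e_0\le e<t$ or $e>D+t$, an $e$-window contains no core.}

In both cases $e\ge e_0\ge2t+\tau+D-\ell^+$. So the interval $M_\tau$ of $W$, whose coordinates are $[e-A-\tau,\,e-\ell^++\tau)$, lies in $\pi$. Also $|\rho(W)|<\ell$. By Lemma~\ref{middle}, a core in $W$ would have $\rho(W)$ as a proper central factor. Then $\rho(W)$ would touch neither end of $W$, so $\rho(W)=[2t-\ell,g)$ with $g\ge0$. The core would be $[x-\ell,x)$ with $x=t+g/2$. This does not fit in $W$ if $e<t$. If $e>D+t$, then $g=0$ and the core would begin before $W$.

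\item[(c)] {\em If $e_0\le e<D+2t$, an $e$-window is not an exit.}

Suppose that $W$ is an exit of a type $C'$ of step $\tau'$. Its prefix of length $A+\tau'$ begins before $\pi$, and shares with $\pi$ at least
$$\min\bigl(|\pi|,\ e+\ell^-+\tau'-2t\bigr)\ \ge\ \min\bigl(2D+2\tau,\ D+\tau'+2\tau-2\bigr)\ \ge\ 2\tau+2\tau'-2$$
positions. Hence $C'=C$. By Lemma~\ref{basic}(i) the period $2\tau$ extends to the left of $\pi$, a contradiction.
\end{itemize}

We first count the $e$-windows with $e<t+\tau$ that are not in $U$. For $1\le e<t+\tau$ there are two $e$-windows that differ at coordinate $0$, since $v$ is right special. They are not both in $U$, since $e<e^*$. For $e_0\le e<t$, no $e$-window is in $U$, by (b) and (c). Each such $e$ thus gives one more window: the second one if $e\ge1$, and the factor $[e-n,e)$ of $v$ if $e\le0$. By (a), the number $N$ of distinct windows found so far satisfies
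\begin{equation}\label{N}
N\ge t+\tau-1\qquad\text{and}\qquad N\ge(t+\tau-1)+(t-e_0)=D+1-\tau.
\end{equation}

Next consider the $D+1-t-\tau$ values of $e$ with $D+t<e\le2D+1-\tau$. If none of these $e$-windows is in $U$, the first inequality in \eqref{N} gives $D$ windows outside $U$, and we are done.

Otherwise one of them is in $U$. By (b) and (c) it is an exit with $e\ge D+2t$. Its prefix of length $n-e\ge A+\tau$ is a suffix of $\pi$, so it is an exit of $C$, of depth $n-e$. It is therefore given by the run $R_C$, and $R_C$ ends with the same $2\tau$ letters as $\pi$. Moreover the $t-1$ values $D+t<e<D+2t$ are now in our range, and their $e$-windows are not in $U$ by (b) and (c). With the second inequality in \eqref{N} we have at least $D+t-\tau$ windows outside $U$. This suffices if $t\ge\tau$.

Finally let $t<\tau$. Place $R_C$ so that it ends at position $-1$. It then has $\pi$ as a suffix, so the cores of its periodic extension are the intervals $[x-\ell,x)$ with $x\equiv t\pmod\tau$. Since $R_C$ contains a core, its last core is $[t-\tau-\ell,\,t-\tau)$. For $\ell\le a<\ell+\tau-t$, take the window of $u$ that begins with the last $a$ letters of $R_C$. By Lemma~\ref{exits}(i) it is an exit of $C$ of depth $a$. As $a\ge\ell$, it is not in $U$. These $\tau-t$ windows are distinct. They differ from those already counted, for which $\rho(W)$ is not a prefix. The total is at least $D$.
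\end{proof}

\begin{remark}
The range $m<k/4$ is not an artifact of the proof. Let $k$ be odd and $(k+2)/4<m\le k-4$. Take the sequence $z$ of Remark~\ref{second} with $J=1$, and let $u=02r_2z$. It contains the four palindromes of length $k$ found in $z$, and also $02r_220$. Since $r_2$ is a suffix of $r_1$, every factor of $u$ that begins at a position $\ge2$ is a factor of $z$. By \eqref{ternary},
$$\fac_u(k+m)\le k+m+7<5(m+1)\le(m+1)\pal_u(k).$$
\end{remark}

\section{On a question of Allouche, Baake, Cassaigne, and Damanik}

We can now answer the question of \cite[Remark 9]{ABCD}, and connect the answer with Theorem~\ref{four}.

\begin{theorem}\label{root}
Let $u$ be a sequence that is not ultimately periodic, and let $k\ge1$.
\begin{itemize}
\item We have
$$(2\sqrt k-14)\pal_u(k)\le\fac_u(k).$$
Hence $\sqrt k\,\pal_u(k)/\fac_u(k)$ never exceeds $15/2$, and its upper limit is at most $1/2$.
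\item For $0\le m\le k/4$ we have
$$\pal_u(k)\le\bigl(1+O(k^{-1/4})\bigr)\,\frac{\fac_u(k+m)}{m+2\sqrt k},$$
where the implied constant is absolute.
\end{itemize}
\end{theorem}

\begin{proof}
Write $P=\pal_u(k)$. The first inequality is trivial for $k\le49$. For $k\ge50$, let $s=\lceil\sqrt k-11/2\rceil$ and $B=2s+1$, so that $2\sqrt k-10\le B<2\sqrt k$. We have $k>(s+9/2)^2>s^2+9s+20>14s$. Thus Theorem~\ref{main} applies with $m=0$, and gives $\fac_u(k)\ge BP-B$. If $4P\ge B$, this is at least $(B-4)P$. If $4P<B$, then $(B-4)P\le B^2/4<k<\fac_u(k)$. The first inequality follows. The bound $15/2$ comes from it when $\sqrt k\ge15/2$, and from $P\le\fac_u(k)$ otherwise.

For the second item we may assume that $k$ exceeds an absolute constant, because $P\le\fac_u(k+m)$. If $m\ge k^{3/4}$, Theorem~\ref{four} applied to $m-1$ gives $mP\le\fac_u(k+m)$, and $m+2\sqrt k\le(1+2k^{-1/4})m$. If $m<k^{3/4}$, take $s$ as in \eqref{choice} and put $B=m+2s+1$. Since $\sqrt{k-3m}\ge\sqrt k-3m/\sqrt k$, we get
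$$\Bigl(1-\frac6{\sqrt k}\Bigr)(m+2\sqrt k)\le B\le3k^{3/4}.$$
Theorem~\ref{main} and the inequality $\fac_u(k+m)>k$ give
$$P\le\frac{\fac_u(k+m)}B+1\le\Bigl(1+\frac Bk\Bigr)\frac{\fac_u(k+m)}B,$$
which completes the proof.
\end{proof}

It remains to show that the constants are the right ones. The following sequence is a palindromic variant of the one sketched in \cite[Remark 9]{ABCD}.

\begin{theorem}\label{sharp}
There is a recurrent binary sequence $u$, not ultimately periodic, such that for infinitely many $k$ and all $0\le m\le k/4$,
$$\pal_u(k)\ge\frac{\sqrt k}{\sqrt k+1}\cdot\frac{\fac_u(k+m)}{m+2\sqrt k}.$$
For this sequence
$$\limsup_{k\to\infty}\frac{\sqrt k\,\pal_u(k)}{\fac_u(k)}=\frac12
\qquad\text{and}\qquad
\limsup_{k\to\infty}\frac{k\,\pal_u(k)}{\fac_u(k+\lfloor k/4\rfloor)}=4.$$
\end{theorem}

\begin{proof}
Let $w_0=1$. Given $w=w_i$, put $J=8|w|$ and $k=J^2$, and define
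$$w_{i+1}=w\,0^{k-2}\,w\,0^{k-4}\,w\ \cdots\ w\,0^{k-2J}\,w\ \cdots\ w\,0^{k-4}\,w\,0^{k-2}\,w.$$
Each $w_i$ is a palindrome that begins and ends with $1$. The limit $u$ of these words is recurrent. It has infinitely many $1$'s and arbitrarily long blocks of $0$'s, so it is not ultimately periodic.

Fix $i$, with $w,J,k$ as above. The sequence $u$ consists of copies of $w$ separated by blocks of $0$'s. Each block has length $k-2j\ge3k/4$ for some $1\le j\le J$, or comes from a later stage and is longer than $2k$. The factor of length $k$ centered on a block $0^{k-2j}$ is a palindrome with central factor $10^{k-2j}1$. Hence $\pal_u(k)\ge J$.

A factor of length $k+m\le5k/4$ meets at most two copies of $w$. At most one factor meets no copy, and at most $k+m+|w|-1$ factors meet exactly one. At most $m+2j-1$ factors meet two copies separated by $0^{k-2j}$. Therefore
$$\fac_u(k+m)\le k+m+|w|+mJ+J^2\le(J+1)(m+2J).$$
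Since $J=\sqrt k$, this is the announced inequality. The upper limits follow by taking $m=0$ and $m=k/4$, and comparing with Theorems~\ref{root} and~\ref{four}.
\end{proof}

\begin{remark}
\mbox{}
\begin{itemize}
\item Long repetitions are necessary in such an example: {\em if $u$ is uniformly recurrent and not periodic, then $\sqrt k\,\pal_u(k)/\fac_u(k)$ tends to $0$}. Indeed the factors of $u$ with a given period have bounded length. Fix $\tau_0\ge1$, and follow the proof of Theorem~\ref{main} with $m=0$ and $s=\lfloor\sqrt{k\tau_0}/2\rfloor$. For large $k$ we have $\ell>4D$, and the types of the cores of $u$ have steps $\tau\ge\tau_0$. The only other use of \eqref{hyp} is at the end of Step 2, where it can be replaced, for large $k$, by
$$\delta(\tau)\le s^2/\tau+2s\le k/4+2s\le k/2-5s-1\le E-(D+1-\tau).$$
So $(2s+1)\pal_u(k)\le\fac_u(k)$, and the upper limit is at most $1/\sqrt{\tau_0}$.

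\item We do not know the best bound for $\pal_u(k)/\fac_u(k+m)$ when $m$ is a fixed multiple of $k$ larger than $k/4$, even for recurrent sequences.
\end{itemize}
\end{remark}

\end{document}
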